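\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\mathrm{graph}\,\rho}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{mteo}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Attracting graphs via one-point fibers]{Attracting graphs of step skew products via one-point fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of D\'\i az and Matias on attracting graphs of step skew products with non-contracting fiber maps. The description of the topological attractor and the existence of a globally attracting measure follow from one compactness argument. Robust disconnected spines come from an explicit example, and exponential convergence from halving an interval. For the last result we remove a hypothesis on the transition matrix, and we show that a connectedness hypothesis, missing from the original statement, cannot be omitted.
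\end{abstract}

\maketitle

\section{Introduction}

This paper is about the long-term behavior of step skew products whose fiber maps are only continuous. Let $f_1,\dots,f_k$ be continuous self-maps of a compact metric space $M$, and let $\sigma$ be the shift on $\Sigma_k=\{1,\dots,k\}^{\mathbb Z}$. The associated \emph{step skew product} on $X\eqdef\Sigma_k\times M$ is
\begin{equation}\label{e.skew}
F(\vartheta,x)\eqdef(\sigma(\vartheta),f_{\vartheta_0}(x)).
\end{equation}
A sequence $\vartheta$ is \emph{weakly hyperbolic} if the nested compact sets
$f_{\vartheta_{-1}}\circ\cdots\circ f_{\vartheta_{-n}}(M)$ shrink to a single point, which is then denoted by $\rho(\vartheta)$. This defines the \emph{coding map} $\rho$ on the set $S_F$ of weakly hyperbolic sequences. Its image $A_F\eqdef\rho(S_F)$ is the \emph{target set}.

For fiber maps with a negative Lyapunov exponent, attracting invariant graphs were studied by Stark \cite{Stark}. D\'\i az and Matias \cite{DM} showed that much of the picture survives without contraction. Their main theorem, Theorem~\ref{t.top} below, assumes only that $S_F\neq\emptyset$. It identifies the closure of $\gr$ as a maximal attractor, relates it to $\omega$-limit sets, and states that $F$ is topologically mixing on it. They complement it with a robust example (Theorem~\ref{t.spines}) and two ergodic results (Theorems~\ref{t.measure} and~\ref{t.exp}). We give simpler proofs of all four, using no result from \cite{DM} or its companion papers. The first three are proved exactly as stated there. The fourth is false as printed, and we prove a corrected form.

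We begin with the topological part. The maximal attractor
$$
\Lambda_F\eqdef\bigcap_{n\ge0}F^n(X)
$$
has exactly one point above each $\beta\in S_F$. By compactness, long iterates whose base points converge to $\beta$ must converge to that point (Lemma~\ref{l.key}). So it is enough to produce convergence in the base, where it is a matter of concatenating sequences. This replaces the chain of lemmas on cylinders and preimages of open sets in \cite[Section~3]{DM}.

Several earlier ideas are close to this argument. Barnsley and Le\'sniak \cite{BL} showed that the limit set of a disjunctive chaos game meets every fiber of the attractor. The chaos game for a stable target set is treated in \cite{MD}. Okunev and Shilin \cite{OS} recover the Milnor attractor of a step skew product from its projection to the fiber. Lifting transitivity properties through almost one-to-one maps is a classical theme, see \cite{AAN}.

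The example in \cite{DM} uses the robust non-hyperbolic pairs of interval maps of Kudryashov \cite{Ku}, one pair on each of $m$ intervals, in order to determine $\overline{A_F}$ exactly. We only trap $\overline{A_F}$ between two unions of intervals that have the same limit under one fiber map. The lower bound is the usual covering argument for two contractions, which goes back to Hutchinson \cite{Hu}.

Turning to measures, Theorem~\ref{t.measure} is a form of Letac's principle \cite{Letac}. The proof in \cite{DM} computes the disintegrations of the iterated measures. We observe instead that any limit measure lives on $\Lambda_F$, a familiar idea for random attractors (compare \cite{Crauel}), and that one-point fibers leave only one candidate.

Theorem~\ref{t.exp} assumes a splitting condition from \cite{DM2}, modeled on that of Dubins and Freedman \cite{DF}. The known proof bounds the probability that a given point belongs to a random image of $M$, using an injective substitution of words \cite{DM2}, and then integrates over the point. For i.i.d.\ monotone maps, Matias and Silva \cite{MS} obtain the same bound by an induction that they describe as inspired by \cite{Ku}. We also condition on successive blocks, but we work directly with lengths: of two disjoint subintervals of an interval, one has at most half its length. This needs only irreducibility of the Markov chain.

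\subsection*{Organization of the paper}
Section~\ref{s.statements} contains the statements, numbered as in \cite{DM}, and the counterexample to the printed form of Theorem~\ref{t.exp}. Theorems~\ref{t.top} to~\ref{t.exp} are proved, in this order, in Sections~\ref{s.top} to~\ref{s.exp}.

\section{Statement of results}\label{s.statements}

Throughout, $F$ is as in \eqref{e.skew}, $\Pi\colon X\to\Sigma_k$ is the projection, and $\hat\rho(\vartheta)\eqdef(\vartheta,\rho(\vartheta))$ for $\vartheta\in S_F$.

\subsection{Attracting invariant graphs}
Put $\mathcal B_F(K)\eqdef\bigcup_i f_i(K)$ for $K\subset M$. A fixed point $K$ of $\mathcal B_F$ is \emph{Lyapunov stable} if each neighborhood $V$ of $K$ contains all the sets $\mathcal B_F^n(V_0)$, $n\geq 0$, for some neighborhood $V_0$ of $K$. We call $K$ \emph{forward invariant} if it is compact and nonempty and $\mathcal B_F(K)\subset K$. In that case we write
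$$
\Lambda(K)\eqdef\bigcap_{n\ge0}F^n(\Sigma_k\times K).
$$
Thus $\Lambda(M)=\Lambda_F$. The set $\Lambda(\overline{A_F})$ is denoted by $\Lambda_{F_A}$ in \cite{DM}.

A point $z=(\vartheta,x)$ is \emph{disjunctive} if $\{\sigma^n(\vartheta)\}_{n\ge0}$ is dense in $\Sigma_k$. We write $\omega_F(z)$ for the $\omega$-limit set of $z$. The map $F$ is \emph{topologically mixing} on an invariant set $Y$ if, for all nonempty relatively open $U,V\subset Y$, the set $F^n(U)$ meets $V$ for all large $n$.

\begin{mteo}[Topological attractor]\label{t.top}
Suppose that $S_F\neq\emptyset$.
\begin{itemize}
\item[(1)] If $z$ is disjunctive, then $\overline{\gr}\subset\omega_F(z)$. Equality holds if $\overline{A_F}$ has nonempty interior or is a Lyapunov stable fixed point of $\mathcal B_F$.
\item[(2)] $\Lambda(\overline{A_F})=\overline{\gr}$.
\item[(3)] $F$ is topologically mixing on $\overline{\gr}$.
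\end{itemize}
\end{mteo}

\subsection{Disconnected spines}
Consider the step skew products on $\Sigma_4\times[0,1]$ with $C^1$ fiber maps, with the $C^1$ topology on the four maps.

\begin{mteo}[Disconnected spines]\label{t.spines}
For each $m\ge1$ this space contains a nonempty open set $\mathcal S_m$ such that every $F\in\mathcal S_m$ has injective fiber maps and satisfies:
\begin{itemize}
\item[(1)] $\omega_F(z)=\overline{\gr}$ for all disjunctive $z$;
\item[(2)] for all $\vartheta$ in a dense set $\Gamma\subset\Sigma_4$, the fiber of $\overline{\gr}$ over $\vartheta$ consists of $m$ pairwise disjoint nontrivial intervals.
\end{itemize}
\end{mteo}

\subsection{Attracting invariant measures}
Given a $\sigma$-invariant Borel probability $\PP$ on $\Sigma_k$, let $\mathcal M_\PP$ be the set of Borel probabilities $\mu$ on $X$ with $\Pi_*\mu=\PP$.

\begin{mteo}[Global attractor of measures]\label{t.measure}
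Suppose that $\PP(S_F)=1$ and let $v_\PP\eqdef\hat\rho_*\PP$.
\begin{itemize}
\item[(1)] $F^n_*\mu\to v_\PP$ in the weak$*$ topology for every $\mu\in\mathcal M_\PP$. The measure $v_\PP$ is the only $F$-invariant element of $\mathcal M_\PP$, and its disintegration over $\PP$ is $\vartheta\mapsto\delta_{\rho(\vartheta)}$.
\item[(2)] The systems $(F,v_\PP)$ and $(\sigma,\PP)$ are isomorphic.
\item[(3)] $\supp v_\PP$ is the closure of $\hat\rho(S_F\cap\supp\PP)$.
\end{itemize}
\end{mteo}

Now let $M\subset\mathbb R^m$, with the metric $\sum_s|x_s-y_s|$ and coordinate projections $\pi_1,\dots,\pi_m$. Let $\PP$ be the stationary Markov measure of an irreducible transition matrix $(p_{ij})$. Its stationary vector $(p_i)$ is positive. A word $w=w_1\dots w_n$ is \emph{admissible} if all $p_{w_iw_{i+1}}$ are positive. For any word we put $f_w\eqdef f_{w_n}\circ\cdots\circ f_{w_1}$.

\begin{defi}[Splitting condition, \cite{DM2}]
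The map $F$ \emph{splits} if there are admissible words $a$ and $b$ with the same last symbol such that
\begin{equation}\label{e.split}
\pi_s(f_w\circ f_a(M))\cap\pi_s(f_w\circ f_b(M))=\emptyset
\quad\text{for all words $w$ and all $s$.}
\end{equation}
\end{defi}

The Wasserstein distance $d_W(\mu,\nu)$ is the supremum of $|\int\phi\,d\mu-\int\phi\,d\nu|$ over all $1$-Lipschitz functions $\phi\colon X\to\mathbb R$.

\begin{mteo}[Exponential convergence]\label{t.exp}
Let $\PP$ be an irreducible Markov measure and suppose that $F$ splits. Assume that the compact set $M\subset\mathbb R^m$ is connected or, more generally, that the two sets in \eqref{e.split} always have disjoint convex hulls. Then there are $\lambda,q\in(0,1)$ and $N\geq 1$ such that:
\begin{itemize}
\item[(1)] $\PP(S_F)=1$;
\item[(2)] $d_W(F_*^n\mu,v_\PP)\le\lambda^n$ for all $\mu\in\mathcal M_\PP$ and $n\ge N$;
\item[(3)] for $\PP$-a.e.\ $\vartheta$ there is $C(\vartheta)>0$ with
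$d(F^n(\vartheta,x),\hat\rho(\sigma^n(\vartheta)))\le C(\vartheta)q^n$ for all $x\in M$ and $n\ge0$.
\end{itemize}
\end{mteo}

In \cite{DM} it is also assumed that some row of $(p_{ij})$ is positive, which we do not need. On the other hand, $M$ is there an arbitrary compact set. Connectedness is used implicitly, when the diameter of a projection is identified with its Lebesgue measure, and it is explicit in the introduction of \cite{DM2}. It cannot simply be dropped.

\begin{example}
Let $M=[0,1]\cup[2,3]$, let $\PP$ be the uniform Bernoulli measure on $\Sigma_2$, and put
$$
f_1(x+e)=\frac x3+e,\qquad f_2(x+e)=\frac{x+2}3+e,\qquad x\in[0,1],\ e\in\{0,2\}.
$$
These maps are injective and have disjoint images, so $F$ splits with $a=11$ and $b=21$. Thus all hypotheses of \cite[Theorem~4]{DM} hold. But every $f_w(M)$ meets both components of $M$, so $S_F=\emptyset$.
\end{example}

\subsection{Notation}
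The metric $d$ on $X$ is the sum of the metric of $M$ and the metric $2^{-\min\{|i|\colon\vartheta_i\ne\xi_i\}}$ of $\Sigma_k$. We write $\vartheta=\vartheta^-.\vartheta^+$, where $\vartheta^-=\dots\vartheta_{-2}\vartheta_{-1}$ is the \emph{past} of $\vartheta$. Forward and backward compositions are denoted by
$$
f^n_\vartheta\eqdef f_{\vartheta_{n-1}}\circ\cdots\circ f_{\vartheta_0},
\qquad
g^n_\vartheta\eqdef f_{\vartheta_{-1}}\circ\cdots\circ f_{\vartheta_{-n}}=f^n_{\sigma^{-n}(\vartheta)}.
$$

\section{The topological attractor. Proof of Theorem~\ref{t.top}}\label{s.top}

\subsection{Preliminaries}
Let $K$ be forward invariant. Since $\sigma$ is invertible, the fiber of $F^n(\Sigma_k\times K)$ over $\vartheta$ is $g^n_\vartheta(K)$. So the fiber of $\Lambda(K)$ over $\vartheta$ is the \emph{spine}
$$
I_\vartheta(K)\eqdef\bigcap_{n\geq1} g^n_\vartheta(K),
$$
a decreasing intersection of nonempty compact sets. If $\beta\in S_F$, then $I_\beta(K)$ is a nonempty subset of $I_\beta(M)=\{\rho(\beta)\}$. Hence
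\begin{equation}\label{e.inside}
\overline{\gr}\subset\Lambda(K).
\end{equation}
Continuous maps commute with decreasing intersections of compact sets. So, for every word $w$, possibly empty,
\begin{equation}\label{e.append}
\xi^-=\beta^-w\quad\Longrightarrow\quad I_\xi(K)=f_w(I_\beta(K)).
\end{equation}
Taking $K=M$ and $\beta\in S_F$ gives $\xi\in S_F$ and $\rho(\xi)=f_w(\rho(\beta))$. In particular, $F\circ\hat\rho=\hat\rho\circ\sigma$ on $S_F$ and $f_i(A_F)\subset A_F$ for all $i$. Thus $\overline{A_F}$ is forward invariant when $S_F\neq\emptyset$.

\begin{lema}\label{l.key}
If $z_j\in F^{n_j}(X)$, $n_j\to\infty$, and $\Pi(z_j)\to\beta\in S_F$, then $z_j\to\hat\rho(\beta)$.
\end{lema}

\begin{proof}
The sets $F^n(X)$ are compact and decreasing, so every accumulation point of $(z_j)$ lies in $\Lambda_F$. It also lies over $\beta$, and the only such point is $\hat\rho(\beta)$.
\end{proof}

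\subsection{Proof of Theorem~\ref{t.top}}
Write $A=\overline{A_F}$ and $G=\overline{\gr}$.

\smallskip
\emph{Item (2).} By \eqref{e.inside}, $G\subset\Lambda(A)$. Conversely, let $(\vartheta,x)\in\Lambda(A)$ and $n\geq1$. Since $x\in g^n_\vartheta(A)$, there is $\beta\in S_F$ such that $g^n_\vartheta(\rho(\beta))$ is within $1/n$ of $x$. By \eqref{e.append}, the sequence
$$
\xi^n=\beta^-\vartheta_{-n}\dots\vartheta_{-1}.\vartheta^+
$$
lies in $S_F$ and $\rho(\xi^n)=g^n_\vartheta(\rho(\beta))$. Hence $\hat\rho(\xi^n)\to(\vartheta,x)$, and $(\vartheta,x)\in G$.

\smallskip
\emph{Item (1).} Let $z=(\vartheta,x)$ be disjunctive. Given $\beta\in S_F$, choose $n_j\to\infty$ with $\sigma^{n_j}(\vartheta)\to\beta$. By Lemma~\ref{l.key}, $F^{n_j}(z)\to\hat\rho(\beta)$. As $\omega_F(z)$ is closed, it contains $G$.

In particular, the points $x_n=f^n_\vartheta(x)$ visit every open set that meets $A$. If $A$ has nonempty interior, they enter $A$ and remain there. If $A$ is Lyapunov stable and $V$ is a neighborhood of $A$, they enter the corresponding $V_0$ and from then on remain in $V$. In both cases $\omega_F(z)\subset\Sigma_k\times A$. Since $F(\omega_F(z))=\omega_F(z)$, we get $\omega_F(z)\subset\Lambda(A)=G$.

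\smallskip
\emph{Item (3).} Let $U,V$ be nonempty relatively open subsets of $G$. Pick $\alpha,\beta\in S_F$ with $\hat\rho(\alpha)\in U$ and $\hat\rho(\beta)\in V$. For $n\ge1$ define $\zeta^n\in\Sigma_k$ by
$$
\zeta^n_i=\alpha_i\quad\text{if } i<n/2,\qquad \zeta^n_i=\beta_{i-n}\quad\text{if } i\ge n/2.
$$
Then $\zeta^n\to\alpha$ and $\sigma^n(\zeta^n)\to\beta$. Since $\zeta^n$ has the same past as $\alpha$, the point $z_n=(\zeta^n,\rho(\alpha))$ lies in $\gr$, and so does $F^n(z_n)$. Clearly $z_n\to\hat\rho(\alpha)$, and Lemma~\ref{l.key} gives $F^n(z_n)\to\hat\rho(\beta)$. So $z_n\in U$ and $F^n(z_n)\in V$ for all large $n$. \hfill\qed

\section{Disconnected spines. Proof of Theorem~\ref{t.spines}}

\subsection{The open set}
Put $c_i=20(i-1)$ for $i=1,\dots,m$, and $t=c_m+7$. After an affine change of coordinates we may take $M=[-7,t]$. Let $J_i\subset L_i\subset K_i$ be the closed intervals with center $c_i$ and radii $1$, $4$, $7$, and let $K=\bigcup_iK_i$. Interiors are taken in $\mathbb R$. Define $\mathcal S_m$ by the following conditions:
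\begin{itemize}
\item[(a)] $f_j'>0$ and $f_j(K)\subset\inte K$ for $j=1,\dots,4$;
\item[(b)] $f_1',f_2'<1$ and $L_1\subset f_1(\inte L_1)\cup f_2(\inte L_1)$;
\item[(c)] $f_3(K_i)\subset\inte L_i$ and $J_i\subset f_3(\inte J_i)$ for all $i$;
\item[(d)] $L_{i+1}\subset f_4(\inte L_i)$ for $i<m$.
\end{itemize}
The inequalities are $C^1$-open, and the inclusions are $C^0$-open among increasing maps. So $\mathcal S_m$ is open. To see that it is nonempty, take the piecewise affine maps with the following vertices:
\begin{align*}
f_1&\colon\ -7\mapsto-6,\quad -4\mapsto-5,\quad 4\mapsto1,\quad t\mapsto2,\qquad\text{and } f_2=f_1+4;\\
f_3&\colon\ c_i\pm1\mapsto c_i\pm2,\quad c_i\pm7\mapsto c_i\pm3\quad(i\le m);\\
f_4&\colon\ c_i\pm4\mapsto c_{i+1}\pm5,\quad c_i\pm7\mapsto c_{i+1}\pm6\quad(i<m),\qquad t\mapsto t-\tfrac12.
\end{align*}
If $m=1$, take $f_4=f_3$ instead. These maps satisfy all the inclusions. Their slopes are positive, and those of $f_1,f_2$ are at most $3/4$. Rounding the corners gives an element of $\mathcal S_m$.

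\subsection{Proof of Theorem~\ref{t.spines}}
Let $F\in\mathcal S_m$ and $A=\overline{A_F}$. The fiber maps are injective by (a).

Given $x_0\in L_1$, use (b) to choose successively $\vartheta_{-n}\in\{1,2\}$ and $x_n\in L_1$ with $f_{\vartheta_{-n}}(x_n)=x_{n-1}$. As $f_1$ and $f_2$ are uniform contractions, any sequence with this past is in $S_F$ and is coded to $x_0$. So $L_1\subset A_F$, and (d) gives $L_i\subset A_F$ for all $i$. In particular $A$ has nonempty interior, and item (1) follows from Theorem~\ref{t.top}.

By (a) and \eqref{e.inside} we have $A\subset K$. Together with (c), this gives
$$
f_3(K)\subset A\subset K.
$$
Therefore, if $\eta^-=\dots333$, then
$$
I_\eta(A)=\bigcap_n f_3^n(A)=\bigcap_n f_3^n(K)=\bigcup_{i=1}^m\bigcap_n f_3^n(K_i),
$$
where the last equality holds because the $K_i$ are disjoint and $f_3(K_i)\subset K_i$. By (c), the $i$-th set on the right is a subinterval of $K_i$ containing $J_i$. So $I_\eta(A)$ consists of $m$ disjoint nontrivial intervals.

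Let $\Gamma$ be the dense set of sequences $\vartheta$ with $\vartheta^-=\eta^-w$ for some word $w$. By Theorem~\ref{t.top}(2) and \eqref{e.append}, the fiber of $\overline{\gr}$ over such a $\vartheta$ is $f_w(I_\eta(A))$. As $f_w$ is continuous and strictly increasing, item (2) follows. \hfill\qed

\section{The attracting measure. Proof of Theorem~\ref{t.measure}}

The set $S_F=\{\vartheta\colon\diam g^n_\vartheta(M)\to0\}$ is Borel, and hence so is
\begin{equation}\label{e.graph}
\gr=\Lambda_F\cap\Pi^{-1}(S_F).
\end{equation}
Applying Lemma~\ref{l.key} to points of $\gr\subset\Lambda_F$ shows that $\hat\rho$ is continuous. So $\hat\rho\colon S_F\to\gr$ is a homeomorphism with inverse $\Pi$. Since $\sigma(S_F)\subset S_F$, $F\circ\hat\rho=\hat\rho\circ\sigma$, and $\PP(S_F)=1$, the measure $v_\PP\in\mathcal M_\PP$ is invariant and $\hat\rho$ is the isomorphism required in item (2).

For item (1), let $\mu\in\mathcal M_\PP$ and let $\nu$ be a weak$*$ accumulation point of $(F^n_*\mu)$. Each $F^n_*\mu$ has marginal $\sigma^n_*\PP=\PP$, so $\nu$ has marginal $\PP$. The closed set $F^j(X)$ has full $F^n_*\mu$-measure for $n\ge j$, so it has full $\nu$-measure. By \eqref{e.graph}, $\nu(\gr)=1$. As $\hat\rho\circ\Pi$ is the identity on $\gr$,
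$$
\nu=\hat\rho_*\Pi_*\nu=v_\PP.
$$
By compactness, $F^n_*\mu\to v_\PP$. In particular, an invariant $\mu\in\mathcal M_\PP$ equals $v_\PP$. The disintegration is the definition of $v_\PP$: for Borel $E\subset X$,
$$
v_\PP(E)=\int\delta_{\rho(\vartheta)}(\{x\colon(\vartheta,x)\in E\})\,d\PP(\vartheta).
$$

For item (3), the closure of $\hat\rho(S_F\cap\supp\PP)$ has full measure, so it contains $\supp v_\PP$. Conversely, let $\beta\in S_F\cap\supp\PP$ and let $U$ be an open neighborhood of $\hat\rho(\beta)$. By continuity, $\hat\rho^{-1}(U)=O\cap S_F$ for an open set $O\ni\beta$. Hence $v_\PP(U)=\PP(O)>0$. \hfill\qed

\section{Exponential convergence. Proof of Theorem~\ref{t.exp}}\label{s.exp}

\subsection{Halving}
For $Y\subset M$ put $D(Y)\eqdef\sum_{s}\diam\pi_s(Y)\geq\diam Y$. Let $D_n(\vartheta)\eqdef D(g^n_\vartheta(M))$, which is nonincreasing in $n$.

\begin{prop}\label{p.halving}
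Under the hypotheses of Theorem~\ref{t.exp}, there are $\lambda\in(0,1)$ and $N\geq1$ such that $\int D_n\,d\PP\le\lambda^n$ for all $n\ge N$.
\end{prop}

\begin{proof}
For a word $w$ of length $n$, let $[w]=\{\vartheta\colon\vartheta_{-n}\dots\vartheta_{-1}=w\}$. On this set $g^n_\vartheta=f_w$. By irreducibility, for each symbol $j$ there is a possibly empty word $c_j$ such that $ac_jj$ is admissible. Then $bc_jj$ is admissible too, since $a$ and $b$ have the same last symbol. Let $R$ be the largest length of these $2k$ words and let $\delta>0$ be the smallest $\PP$-measure of their cylinders.

Fix a word $w$ of length $n\ge1$ with first symbol $j$. For each $s$, the sets $\pi_s(f_{ac_jw}(M))$ and $\pi_s(f_{bc_jw}(M))$ lie in $\pi_s(f_w(M))$ and have disjoint convex hulls. (If $M$ is connected, they are disjoint intervals by \eqref{e.split}.) Adding their diameters, we get
$$
D(f_{ac_jw}(M))+D(f_{bc_jw}(M))\le D(f_w(M)).
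$$
So $D(f_{uw}(M))\le\frac12D(f_w(M))$ for one of the two words $u\in\{ac_j,bc_j\}$. Thus $D_{n+R}\le\frac12D_n$ on $[uw]\subset[w]$. By the Markov property,
$$
\PP([uw])=\PP([uj])\,\PP([w])/p_j\ge\delta\,\PP([w]).
$$
Since $D_n$ is constant on $[w]$ and $D_{n+R}\le D_n$ everywhere, summing over $w$ gives
$$
\int D_{n+R}\,d\PP\le\Big(1-\frac\delta2\Big)\int D_n\,d\PP .
$$
The proposition follows for any $\lambda$ with $(1-\delta/2)^{1/R}<\lambda<1$.
\end{proof}

\begin{remark}
For an arbitrary compact $M$, the same proof works with the Lebesgue measure of $\pi_s(Y)$ in place of its diameter. This recovers the estimate that the argument of \cite{DM} gives in that generality.
\end{remark}

\subsection{Proof of Theorem~\ref{t.exp}}
The remaining steps are the standard ones, as in \cite{DM}. By Proposition~\ref{p.halving}, the monotone limit of $D_n$ has integral zero, which is item (1).

Let $\Delta_n(\vartheta)\eqdef\diam f^n_\vartheta(M)\le D_n(\sigma^n(\vartheta))$. As $\PP$ is invariant, $\int\Delta_n\,d\PP\le\lambda^n$ for $n\ge N$. For $\vartheta\in S_F$ we have $\hat\rho(\sigma^n(\vartheta))=F^n(\vartheta,\rho(\vartheta))$, and so
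\begin{equation}\label{e.track}
d\big(F^n(\vartheta,x),\hat\rho(\sigma^n(\vartheta))\big)\le\Delta_n(\vartheta)\quad\text{for all } x\in M.
\end{equation}
If $\mu\in\mathcal M_\PP$, then the two points in \eqref{e.track} have laws $F^n_*\mu$ and $v_\PP$ under $\mu$. Hence, for every $1$-Lipschitz $\phi$ and $n\ge N$,
$$
\Big|\int\phi\,dF^n_*\mu-\int\phi\,dv_\PP\Big|\le\int\Delta_n\,d\PP\le\lambda^n,
$$
which is item (2). Finally, for $q\in(\lambda,1)$ the function $C=1+\sum_{n\geq0} q^{-n}\Delta_n$ is integrable, hence finite almost everywhere. Since $\Delta_n\le Cq^n$, item (3) follows from \eqref{e.track}. \hfill\qed

\begin{thebibliography}{99}

\bibitem{AAN} E.~Akin, J.~Auslander, and A.~Nagar, \emph{Variations on the concept of topological transitivity}, arXiv:1601.05614.

\bibitem{BL} M.~F.~Barnsley and K.~Le\'sniak, \emph{The chaos game on a general iterated function system from a topological point of view}, arXiv:1203.0481.

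\bibitem{Crauel} H.~Crauel, \emph{Global random attractors are uniquely determined by attracting deterministic compact sets}, Ann. Mat. Pura Appl. 176 (1999), 57--72.

\bibitem{DM} L.~J.~D\'\i az and E.~Matias, \emph{Attracting graphs of skew products with non-contracting fiber maps}, arXiv:1710.03848. All references are to the version of October 2017.

\bibitem{DM2} L.~J.~D\'\i az and E.~Matias, \emph{Stability of the Markov operator and synchronization of Markovian random products}, arXiv:1707.06411.

\bibitem{DF} L.~E.~Dubins and D.~A.~Freedman, \emph{Invariant probabilities for certain Markov processes}, Ann. Math. Statist. 37 (1966), 837--848.

\bibitem{Hu} J.~E.~Hutchinson, \emph{Fractals and self-similarity}, Indiana Univ. Math. J. 30 (1981), 713--747.

\bibitem{Ku} Yu.~G.~Kudryashov, \emph{Bony attractors}, Funct. Anal. Appl. 44 (2010), 219--222.

\bibitem{Letac} G.~Letac, \emph{A contraction principle for certain Markov chains and its applications}, in Random matrices and their applications, Contemp. Math. 50 (1986), 263--273.

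\bibitem{MD} E.~Matias and L.~J.~D\'\i az, \emph{Non-hyperbolic iterated function systems: attractors and stationary measures}, arXiv:1605.02752.

\bibitem{MS} E.~Matias and E.~Silva, \emph{Random iterations of maps on $\mathbb R^k$: asymptotic stability, synchronization and functional central limit theorem}, arXiv:2001.04021.

\bibitem{OS} A.~Okunev and I.~Shilin, \emph{On the attractors of step skew products over the Bernoulli shift}, arXiv:1703.01763.

\bibitem{Stark} J.~Stark, \emph{Invariant graphs for forced systems}, Phys. D 109 (1997), 163--179.

\end{thebibliography}

\end{document}
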